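\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{{\boxminus}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

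\title{Homogenization on Irregularly Perforated Domains\\ from a Single Stability Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Heida, Jahnel and Vu
for a quasilinear parabolic equation with nonlinear Robin conditions outside
a stationary Boolean model. In this theorem one thins the point process,
homogenizes, and then removes the thinning. We obtain both limits from one
stability estimate in the dual of $H^1$, which replaces two-scale
convergence and the strong compactness of the solutions. It also shows that
the limit is unique, so that no subsequences are needed. A regularity
condition that is implicit in the original statement is made explicit, and
we show that it cannot be dropped.
\end{abstract}

\tableofcontents

\section*{Introduction}

Stochastic homogenization goes back to Kozlov \cite{Koz79} and to
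Papanicolaou and Varadhan \cite{PV81}. Linear equations on randomly
perforated domains were treated by Zhikov \cite{Zhi93}, see also
\cite{JKO94}. For nonlinear equations one usually extends the solutions into
the holes, proves strong compactness, and identifies the limit by two-scale
convergence \cite{ZP06}. Suitable extension operators are constructed in
\cite{GK15,Hei21}. Recent work on nonlinear Robin conditions in periodic
media \cite{DKT26} follows the same route.

Heida, Jahnel and Vu \cite{HJV21} consider a bounded domain $Q\subset\R^d$
from which clusters of small balls, centered in a rescaled stationary point
process, have been removed. On the remaining set $Q^\eps$ and for times in
$I=[0,T]$, their problem is
\begin{equation}\label{eq:micro}
\begin{aligned}
\partial_t u^\eps-\nabla\cdot(A(u^\eps)\nabla u^\eps)&=f&&\text{in }I\times Q^\eps\\
A(u^\eps)\nabla u^\eps\cdot\nu&=0&&\text{on }I\times\partial Q\\
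A(u^\eps)\nabla u^\eps\cdot\nu&=\eps h(u^\eps)&&\text{on }I\times(\partial Q^\eps\setminus\partial Q)\\
u^\eps(0)&=u_0&&\text{in }Q^\eps.
\end{aligned}
\end{equation}
The expected limit involves the volume fraction $\theta$, the specific
surface $\lambda$ and the effective conductivity $\A$:
\begin{equation}\label{eq:macro}
\begin{aligned}
\theta\,\partial_t u-\nabla\cdot(A(u)\A\nabla u)-\lambda h(u)&=\theta f&&\text{in }I\times Q\\
A(u)\A\nabla u\cdot\nu&=0&&\text{on }I\times\partial Q\\
u(0)&=u_0&&\text{in }Q.
\end{aligned}
\end{equation}
Since clusters can be large and can nearly touch, the process is first
thinned at a level $n$. The main result \cite[Theorem 13]{HJV21} states that
one reaches \eqref{eq:macro} by letting $\eps\to0$ and then $n\to\infty$.
Its proof, the only one we know of, uses a compact space of thinned
configurations, uniform extension and trace theorems, two-scale convergence
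with Palm measures, Simon's compactness criterion, a pull-back between
probability spaces and the weak convergence of cell solutions.

\medskip
Our proof has three steps:
\begin{enumerate}
\item With $\Phi'=A$, the diffusion term is linear in $\Phi(u)$, and $\Phi$
is increasing. Testing with the Neumann resolvent of the error therefore
bounds the distance between a solution and any other function by the
residual of that function (Lemma \ref{lem:stability}).
\item For fixed $n$, we insert the homogenized solution, with a corrector,
into \eqref{eq:micro}. The residual is small by the ergodic theorem.
\item We insert the same solution into \eqref{eq:macro}. Now the residual is
a difference of coefficients. It tends to zero because thinning only removes
obstacles and $\A$ is an infimum.
\end{enumerate}
No result of \cite{HJV21} is used. The argument also gives uniqueness for
\eqref{eq:macro} and an error bound in $n$, and it needs neither regularity
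of $\partial Q$ nor a finite intensity of the process.

The ingredients have a history. The $H^{-1}$ method for nonlinear diffusion
is classical \cite{Bre71}, and its residual form is familiar from a
posteriori error analysis \cite{NSV00,MV21}. The Kirchhoff transform $\Phi$
appears in homogenization in, e.g., \cite{FSV13}. Our use of correctors,
divergence-free fluxes and the variational formula for $\A$ is that of
\cite{JKO94}. Local averages replace extensions already in \cite{AM93}.
What we add is their combination, and an elementary proof of uniform
Poincar\'e and trace inequalities for the thinned clusters.

\medskip
The sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:setting} contains the model and the results. Remark
\ref{rem:statement} explains three points at which the statement in
\cite{HJV21} needs adjusting.
\item Section \ref{sec:geometry} treats the geometry of the holes, and
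Section \ref{sec:coefficients} the effective coefficients.
\item Section \ref{sec:stability} proves existence and the stability estimate.
\item Sections \ref{sec:eps} and \ref{sec:main} take the limits $\eps\to0$
and $n\to\infty$.
\end{itemize}

\section*{Notation}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{itemize}
\item $\B_t(S)$: Open $t$-neighborhood of a point or a set $S\subset\R^d$, where $d\geq2$
\item $|S|$, $\Hd$, $o$: Lebesgue measure of $S$, Hausdorff measure, origin
\item $\|\cdot\|_S$ and $\|\cdot\|_\sigma$: Norms of $L^2(S)$ and of $L^2(\sigma)$ for a measure $\sigma$
\item $W(U):=L^2(I;H^1(U))\cap H^1(I;H^1(U)^*)$ for open $U$. This Hilbert
space embeds into $C(I;L^2(U))$ and contains $C^1(I;H^1(U))$ densely.
\end{itemize}
\end{minipage}}

\section{Setting and main result}\label{sec:setting}

\subsection{Thinned perforations}

We recall the model of \cite{HJV21}. Fix $r>0$. A \emph{point cloud} is a
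locally finite set $\x\subset\R^d$.

\begin{defn}[Boolean model, filling and clusters]
Let $\Xi\x:=\overline{\B_r(\x)}$, and let $\fl\x$ be the union of $\Xi\x$
and all bounded components of its complement. A \emph{cluster}
$\cC\subset\x$ consists of the points of $\x$ in one component of $\Xi\x$.
\end{defn}

A bounded open set $P$ is a \emph{subgraph} in a ball $B$ if, in suitable
Cartesian coordinates, $P\cap B=\{y_d<g(y')\}\cap B$ with $g$ Lipschitz. Put
\[
\delta(P):=\tfrac12\inf_{p\in\partial P}\ \sup\{t>0 : P\text{ is a subgraph in }\B_t(p)\},
\qquad\sup\emptyset:=0 .
\]
By compactness, $\delta(P)>0$ if and only if $P$ has a Lipschitz boundary.

\begin{defn}[Thinning and perforated domain]\label{def:thinning}
First delete from $\x$ every point whose distance to some other point lies
in $(0,\frac1n)\cup(2r-\frac1n,2r+\frac1n)$. From the remaining cloud keep
the clusters $\cC$ with $\#\cC\le n$ and $\delta(\B_r(\cC))\ge\frac1n$. The
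result is $\x^{(n)}$. With $J_n^\eps$ the union of those clusters $\cC$ of
$\x^{(n)}$ for which $\dist(\eps\cC,\R^d\setminus Q)>2\eps r$, set
\[
Q_n^\eps:=Q\setminus\eps\fl J_n^\eps,\qquad
\sigma_n^\eps:=\eps\,\Hd|_{\partial(\eps\fl J_n^\eps)} .
\]
\end{defn}

Thinning commutes with the shifts $\tau_x\x:=\x-x$. It is measurable, since
the condition on $\delta$ is a first-order, hence semialgebraic, condition
on the centers.

\begin{defn}[Admissible point process]
A stationary ergodic point process $\X$ is \emph{admissible} if almost
surely all clusters are finite and no two points have distance $2r$.
\end{defn}

In \cite{HJV21}, $\delta$ is defined only for Lipschitz domains, and it is
applied to the clusters of $\X$. We record this implicit condition.

\begin{assumption}[Lipschitz clusters]\label{assu:lip}
Almost surely, $\B_r(\cC)$ has a Lipschitz boundary for every cluster $\cC$
of $\X$. No uniformity is required.
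\end{assumption}

\subsection{Coefficients and weak solutions}

Let $\Omega$ be the space of point clouds with the law $\PP$ of $\X$. The
\emph{realization} of a function $\phi$ on $\Omega$ is
$x\mapsto\phi(\tau_x\x)$. As usual, $H^1(\Omega)$ consists of those
$\phi\in L^2(\Omega)$ whose realizations almost surely have as weak gradient
the realization of some $\nabla\phi\in L^2(\Omega)^d$.

\begin{defn}[Effective coefficients]
Let $D:=\R^d\setminus\fl\X$ and $\bG:=\{o\in D\}$. Define $\theta$,
$\lambda$ and the symmetric matrix $\A$ by
\begin{equation}\label{eq:coeff}
\theta:=\PP(\bG),\qquad\lambda:=\E\,\Hd(\partial D\cap[0,1)^d),\qquad
\xi\cdot\A\xi:=\inf_{\phi\in H^1(\Omega)}\E\big[\one_{\bG}|\xi+\nabla\phi|^2\big].
\end{equation}
The set $D$ is \emph{statistically connected} if $\A$ is positive definite.
Starting from $D_n:=\R^d\setminus\fl\X^{(n)}$, on the same probability
space, we obtain $\bG_n$, $\theta_n$, $\lambda_n$ and $\A_n$.
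\end{defn}

\begin{assumption}[Data]\label{assu:data}
The set $Q$ is a bounded domain, $u_0\in H^1(Q)$, $f\in L^2(I\times Q)$,
$h:\R\to\R$ is Lipschitz, and $A:\R\to\R$ is continuous with
$0<\inf A\le\sup A<\infty$.
\end{assumption}

Let $\Phi(s):=\int_0^sA$, so that $A(u)\nabla u=\nabla\Phi(u)$. All our
problems have the same weak form: find $u\in W(U)$ with $u(0)=u_0$ such
that, for almost every $t$ and all $\psi\in H^1(U)$,
\begin{equation}\label{eq:weak}
\langle\partial_tu,\psi\rangle+\int_Ua\nabla\Phi(u)\cdot\nabla\psi
=\int_Uf\psi+\int h(u)\psi\dd\sigma .
\end{equation}
Here $(U,a,\sigma)$ is $(Q_n^\eps,\Id,\sigma_n^\eps)$ for \eqref{eq:micro}
and $(Q,\A/\theta,(\lambda/\theta)\dd x)$ for \eqref{eq:macro}.

\subsection{Homogenization results}

A \emph{homogenized limit} at level $n$ is a limit in $L^2(I\times Q)$,
along some sequence $\eps\to0$, of functions in $L^2(I;H^1(Q))$ whose
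restrictions to $Q_n^\eps$ solve \eqref{eq:micro}. In the next two
statements, $\X$ is admissible, $D$ is statistically connected, and
Assumptions \ref{assu:lip} and \ref{assu:data} hold. These hypotheses stay
in force from Section \ref{sec:geometry} on.

\begin{lem}[Homogenization of the thinned model]\label{lem:fixed}
For every $n$, problem \eqref{eq:macro} with coefficients
$\theta_n,\lambda_n,\A_n$ has exactly one weak solution $u_n$. Almost
surely, \eqref{eq:micro} has weak solutions $u_n^\eps$ on $Q_n^\eps$ for all
small $\eps$, and any choice of them satisfies
\begin{equation}\label{eq:fixed}
\|u_n^\eps-u_n\|_{I\times Q_n^\eps}\to0\qquad\text{as }\eps\to0 .
\end{equation}
Moreover, $u_n$ is a homogenized limit at level $n$, and it is the only one.
\end{lem}

\begin{thm}[Main theorem]\label{thm:main}
Problem \eqref{eq:macro} has exactly one weak solution $u$. Along the whole
sequence $n\to\infty$, the homogenized limits satisfy
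\[
u_n\rightharpoonup u\ \text{ in }L^2(I;H^1(Q)),\qquad
\partial_tu_n\rightharpoonup\partial_tu\ \text{ in }L^2(I;H^1(Q)^*),
\]
and, with $C$ independent of $n$,
\begin{equation}\label{eq:rate}
\|u_n-u\|_{I\times Q}\le C\big(|\theta_n-\theta|+|\lambda_n-\lambda|+|\A_n-\A|\big)\to0 .
\end{equation}
The coefficients of \eqref{eq:macro} depend only on the law of $\X$, not on
the thinning. We have $\theta>0$, and $0<\lambda<\infty$ unless $\X$ is
empty.
\end{thm}

\begin{rem}[Comparison with the original statement]\label{rem:statement}
All references to \cite{HJV21} concern the 2021 arXiv version. We have not
compared it with the journal version.
\begin{enumerate}
\item The factor $\eps$ in the Robin condition is missing from the
introduction of \cite{HJV21}, but it is present in the proofs there.
\item The initial condition of the limit is printed there as
$u(0)=\theta u_0$. It has to be read as $(\theta u)(0)=\theta u_0$, because
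$f=h=0$ and $u_0=1$ give $u^\eps\equiv1$.
\item According to \cite[Lemma 18]{HJV21}, Assumption \ref{assu:lip} follows
from admissibility. This is not so, and the theorem fails without it. In
$\R^3$, take the vertices of an equilateral triangle with circumradius $r$,
repeat them with period $10r$ and shift uniformly at random. This process is
admissible. It is statistically connected, as $D$ contains periodic straight
tubes in all coordinate directions. Each cluster has a cusp at its
circumcenter, so $\X^{(n)}=\emptyset$ for large $n$. For $u_0=f=0$ and $h=1$
we get $u_n=0$, whereas $u=\lambda t/\theta$.
\end{enumerate}
Subcritical Poisson processes do satisfy Assumption \ref{assu:lip}. Almost
surely, any $k\le d+1$ of their points are affinely independent with
circumradius different from $r$, so the spheres through any point have
linearly independent normals.
\end{rem}

\section{Filled clusters, Poincar\'e and trace inequalities}\label{sec:geometry}

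We use the Brouwer property of $\R^d$ \cite[Chapter II]{Wil49}: if $F$ is
compact and connected, then every component of $\R^d\setminus F$ has a
connected boundary.

\begin{lem}[Filled clusters]\label{lem:fill}
Let $\x$ have finite clusters. Then $\fl\x$ is the union of the sets
$\fl\cC$ over its clusters. These sets have connected boundaries, and any
two of them are nested or disjoint.
\end{lem}

\begin{proof}
Clearly $\fl\cC\subset\fl\x$, and $\partial\fl\cC$ is connected by the
Brouwer property. Let $O$ be a bounded component of $\R^d\setminus\Xi\x$.
The unbounded component of $\R^d\setminus\overline O$ has a connected
boundary contained in $\Xi\x$, hence in a single $\Xi\cC$. This boundary
separates $O$ from infinity, so $O\subset\fl\cC$. Finally, for $\cC'\ne\cC$
the connected set $\Xi\cC'$ either lies in $\fl\cC$, and then
$\fl\cC'\subset\fl\cC$, or it misses $\fl\cC$. So if the two fillings are
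not nested, their intersection has empty boundary and is empty.
\end{proof}

For the rest of this section fix $n$, let $C$ denote constants depending
only on $d,r,n$, and put
\[
\kappa:=\tfrac1{10}\min\{r,\tfrac1n\},\qquad c:=\frac1{4nr},\qquad s:=\frac{c\kappa^2}3 .
\]
The next lemma uses no bound on Lipschitz constants. The bound in
\cite[Theorem 19]{HJV21} is computed for pairs of balls, whereas three balls
in $\R^3$ can form an arbitrarily steep pit. We show that such pits are no
worse than quadratic cusps, the known borderline for $L^2$ traces (see, e.g.,
\cite{NT18}).

\begin{lem}[Inequalities around one hole]\label{lem:hole}
Let $\cC$ be a cluster of $\x^{(n)}$, $K:=\fl\cC$ and
$N_t:=\B_t(K)\setminus K$. Then $|N_s|\ge1/C$, and every
$v\in H^1(N_{5\kappa})$, with mean $m$ over $N_s$, satisfies
\[
\|v-m\|_{N_s}\le C\|\nabla v\|_{N_{5\kappa}},\qquad
\|v\|_{L^2(\partial K)}\le C\|v\|_{H^1(N_s)} .
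\]
\end{lem}

\begin{proof}
Since $K$ has diameter at most $2nr$, we can cover $\partial K$ by at most
$C$ balls $\B_s(p)$ with $p\in\partial K$. For each such $p$ we use
coordinates in which $P:=\B_r(\cC)$ is the subgraph of some $g$ in
$\B_{10\kappa}(p)$.

\smallskip
\emph{1. Room above the boundary.} We claim that
\begin{equation}\label{eq:cusp}
\dist(q+te_d,K)>ct^2\qquad\text{for }q\in\partial K\cap\B_s(p),\ 0<t\le\kappa .
\end{equation}
If a point of $\partial P\cap\B_{10\kappa}(p)$ lies on the sphere around
$x\in\cC$, then it lies on the closed upper hemisphere, because the points
just above it are not in $P$. Now let $y\in[q,q+te_d]$ have nearest center
$x$. The segment $[x,y]$ meets the sphere around $x$ in a point of
$\overline P$ nearest to $y$, which lies in $\partial P\cap\B_{3\kappa}(p)$.
Hence $y_d\ge x_d$. The Voronoi cells of $\cC$ are convex and thus cut
$[q,q+te_d]$ into at most $n$ pieces. Along a piece of length $\ell$, the
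function $\dist(\cdot,\cC)^2$ grows by at least $\ell^2$. Therefore
\[
\dist(q+te_d,\cC)^2\ge r^2+t^2/n>(r+ct^2)^2 .
\]
So the closed balls of radius $ct^2$ around $q+te_d$ miss $\overline P$.
Their union is connected and contains the points just above $q$, which are
outside $K$. This proves \eqref{eq:cusp}. In particular,
$\B_s(q)\setminus K$ contains a ball of radius $cs^2/4$, and $|N_s|\ge1/C$.

\smallskip
\emph{2. Poincar\'e inequality.} With $p$ as the origin, let
\[
Z_p:=\{y:\ |y'|<2s,\ \max\{g(y'),-2s\}<y_d<\kappa\}.
\]
By \eqref{eq:cusp} with $t=\kappa$, this set contains the full cylinder
$\{|y'|<2s,\ \kappa-s<y_d<\kappa\}$, which is outside $K$. Every point of
$Z_p$ is joined to the cylinder by a vertical segment in $Z_p$. Hence
$\B_{2s}(p)\setminus K\subset Z_p\subset N_{5\kappa}$, and the sets $Z_p$
cover $N_s$. The Poincar\'e inequality on the cylinder and integration along
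the segments give constants $m_p$ with
$\|v-m_p\|_{Z_p}\le C\|\nabla v\|_{Z_p}$. If $\B_s(p)$ and $\B_s(\tilde p)$
share a point $q\in\partial K$, then
$Z_p\cap Z_{\tilde p}\supset\B_s(q)\setminus K$, and so
$|m_p-m_{\tilde p}|\le C\|\nabla v\|_{N_{5\kappa}}$. As $\partial K$ is
connected, this bound holds for all pairs $p,\tilde p$. The inequality
follows with any $m_p$ in place of $m$, and thus with $m$.

\smallskip
\emph{3. Trace inequality.} It suffices to treat $v$ smooth up to the
Lipschitz boundary $\partial K$, and the part of $\partial K\cap\B_s(p)$ on
one of the at most $n$ spheres. Take its center as the origin. Up to a null
set, this part consists of points $q=(\rho_0\omega,z)$ with
$\omega\in\mathbb S^{d-2}$, $0<z<r$ and $\rho_0=\sqrt{r^2-z^2}$. The surface
element is $r\rho_0^{d-3}\dd z\dd\omega$. Attach to $q$ the curve
\[
\gamma_q(\zeta):=(\rho\,\omega,\zeta),\qquad
\rho:=\rho_0+c\,\zeta\big(\sqrt\zeta-\sqrt z\big)^2,\qquad z<\zeta<z+s/2 .
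\]
Its speed is at most $2$. It runs in $N_s$ by \eqref{eq:cusp}, because
$\rho-\rho_0\le c(\zeta-z)^2$. Since
$-\partial_z\rho=z/\rho_0+c\,\zeta(\sqrt{\zeta/z}-1)>0$, the map
$(q,\zeta)\mapsto\gamma_q(\zeta)$ is injective. Its Jacobian is
\[
J=\frac{\rho^{d-2}|\partial_z\rho|}{r\rho_0^{d-3}}
\ge\frac zr+\frac{c\rho_0}r\,\zeta\big(\sqrt{\zeta/z}-1\big)
\ge\frac c4\,\zeta^{3/2}z^{-1/2}.
\]
For the last inequality use the first summand if $\zeta\le4z$. Otherwise
$z<s/6$, so $\rho_0\ge r/2$, and the second summand suffices. Consequently
$\int J^{-1}\dd\zeta\le8/c$, and
\[
|v(q)|^2\le C\Big(\int(|v|+|\nabla v|)\circ\gamma_q\dd\zeta\Big)^2
\le C\int(|v|^2+|\nabla v|^2)\circ\gamma_q\;J\dd\zeta .
\]
Integrate over $q$ and change variables.
\end{proof}

\begin{cor}[Flattening near the holes]\label{cor:flat}
For $\eps\le1$ there is a linear map $\psi\mapsto\hat\psi$ from
$H^1(Q_n^\eps)$ to $H^1(Q)$ with
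\begin{equation}\label{eq:flat}
\|\hat\psi\|_{H^1(Q)}\le C\|\psi\|_{H^1(Q_n^\eps)},\qquad
\|\hat\psi-\psi\|_{Q_n^\eps}\le C\eps\|\nabla\psi\|_{Q_n^\eps}.
\end{equation}
Moreover,
\begin{equation}\label{eq:trace}
\|\psi\|_{\sigma_n^\eps}\le C\big(\|\psi\|_{Q_n^\eps}+\eps\|\nabla\psi\|_{Q_n^\eps}\big).
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lem:fill}, $\fl J_n^\eps$ is a finite disjoint union of sets
$K=\fl\cC$. By Definition \ref{def:thinning} their mutual distances are at
least $1/n$, and the collars $\eps N_{5\kappa}$ are disjoint subsets of
$Q_n^\eps$. Let $m_K$ be the mean of $\psi$ over $\eps N_s$. Put
\[
\hat\psi:=m_K\ \text{ on }Q\cap\eps K,\qquad
\hat\psi:=m_K+\frac{\dist(\cdot,\eps K)}{\eps s}(\psi-m_K)\ \text{ on }\eps N_s,
\]
and $\hat\psi:=\psi$ elsewhere. Note that
$|\eps K|\,m_K^2\le C\|\psi\|_{\eps N_s}^2$. All three estimates now follow
by rescaling Lemma \ref{lem:hole} and summing over $K$.
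\end{proof}

\section{Effective coefficients and fluxes}\label{sec:coefficients}

\begin{lem}[Convergence of the coefficients]\label{lem:coeff}
We have $\A\le\A_n\le\theta_n\Id$, the $\lambda_n$ are bounded, and
$(\theta_n,\lambda_n,\A_n)\to(\theta,\lambda,\A)$.
\end{lem}

\begin{proof}
Since $\X^{(n)}\subset\X$, we have $D_n\supset D$. By admissibility and
Assumption \ref{assu:lip}, each cluster of $\X$ survives both thinning steps
for all large $n$. A ball $B$ meets only finitely many $\Xi\cC$, and any
other filling $\fl\cC$ that meets $B$ contains $B$. So finitely many
fillings cover $B\setminus D$, and almost surely $D_n\cap B=D\cap B$ for
large $n$.

Dominated convergence gives $\theta_n\to\theta$ and, for every
$\phi\in H^1(\Omega)$,
\[
\xi\cdot\A\xi\le\xi\cdot\A_n\xi\le\E\big[\one_{\bG_n}|\xi+\nabla\phi|^2\big]
\longrightarrow\E\big[\one_{\bG}|\xi+\nabla\phi|^2\big].
\]
Taking the infimum over $\phi$ yields $\A_n\to\A$, and $\phi=0$ yields
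$\A_n\le\theta_n\Id$.

For the surface we use a classical cone argument. Join each point of
$\partial D_n\cap[0,1)^d$ to a point of $\X^{(n)}$ at distance $r$. The open
segment lies in the interior of the Voronoi cell of that center. The
resulting cones are thus disjoint, and they lie in $[-r,1+r]^d$. Hence
$\Hd(\partial D_n\cap[0,1)^d)\le\frac dr(1+2r)^d$, and
$\lambda_n\to\lambda$ by bounded convergence.
\end{proof}

\begin{lem}[Fluxes]\label{lem:flux}
Fix $n$. For $i=1,\dots,d$ there are $\phi_{i,j}\in H^1(\Omega)$ such that
$\one_{\bG_n}(e_i+\nabla\phi_{i,j})$ converges in $L^2(\Omega)^d$, as
$j\to\infty$, to a field $p_i$ with $\E p_i=\A_ne_i$ whose realizations are
almost surely divergence-free in $\R^d$.
\end{lem}

\begin{proof}
Let $p_i$ be the projection of $\one_{\bG_n}e_i$ onto the orthogonal
complement of $\{\one_{\bG_n}\nabla\phi:\phi\in H^1(\Omega)\}$. It is a
limit of the stated form, and \eqref{eq:coeff} gives
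$e_l\cdot\A_ne_i=\E[p_l\cdot p_i]=e_l\cdot\E p_i$. For
$F\in L^\infty(\Omega)$ and $\varphi\in C_c^\infty(\R^d)$, put
$\phi:=\int\varphi(x)\,F\circ\tau_{-x}\dd x$. By stationarity,
\[
0=\E[p_i\cdot\nabla\phi]=\E\Big[F\int(p_i\circ\tau_x)\cdot\nabla\varphi(x)\dd x\Big].
\]
So the inner integral vanishes almost surely. Let $\varphi$ run through a
countable dense set.
\end{proof}

\section{Existence and stability}\label{sec:stability}

This section is deterministic. We consider \eqref{eq:weak} either for
$(Q_n^\eps,\Id,\sigma_n^\eps)$ with $\eps\le1$, or for $(Q,a,b\dd x)$ with a
constant symmetric matrix $a>0$ and a constant $b\ge0$. In the second case
we put $\eps=0$. In both cases there is an $M\ge1$ with
\begin{equation}\label{eq:M}
M^{-1}\Id\le a\le M\,\Id,\qquad
\|v\|_\sigma\le M\big(\|v\|_U+\eps\|\nabla v\|_U\big)\quad\text{for }v\in H^1(U).
\end{equation}
The constants below depend only on $M$, $T$ and the data in Assumption
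\ref{assu:data}.

\begin{lem}[Existence and a priori bound]\label{lem:existence}
There are $\eps_0,C>0$ such that for $\eps\le\eps_0$, problem
\eqref{eq:weak} has a solution, and every solution satisfies
$\|u\|_{W(U)}\le C$.
\end{lem}

\begin{proof}
This is the standard fixed point argument. For $v\in W(U)$, replace $A(u)$
and $h(u)$ by $A(v)$ and $h(v)$. The resulting linear problem has bounded,
measurable and uniformly elliptic coefficients, hence a unique solution
$Sv\in W(U)$ by Lions' theorem \cite[Chapter III]{Sho97}. Put
\[
\cN(v):=\int_Ie^{-\beta t}\Big(\beta\|v\|_U^2+\frac{2\inf A}M\|\nabla v\|_U^2\Big)\dd t .
\]
Test with $2e^{-\beta t}Sv$ and use \eqref{eq:M}. For $\beta$ large and
$\eps_0$ small, this gives
$\cN(Sv)\le C_0+\frac13\cN(v)+\frac13\cN(Sv)$. So the set $\{\cN\le3C_0\}$
is invariant under $S$ and contains all fixed points. On this set the
equation bounds $\partial_tSv$ in $L^2(I;H^1(U)^*)$. This proves the a
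priori bound and shows that $S$ preserves a nonempty bounded closed convex
subset of $W(U)$. The weak topology is compact and metrizable on that
subset.

Let $v_j\rightharpoonup v$ in it. On each Lipschitz subdomain
$U'\subset U$, the Aubin--Lions lemma gives $v_j\to v$ in
$L^2(I\times U')$, and then in $L^2(I\times\partial U')$ by interpolation.
Hence $A(v_j)\to A(v)$ boundedly in measure and
$h(v_j)\rightharpoonup h(v)$ in $L^2(I;L^2(\sigma))$. Every weak limit point
of $Sv_j$ therefore equals $Sv$. The Schauder--Tychonoff theorem provides a
fixed point.
\end{proof}

\begin{lem}[Stability]\label{lem:stability}
Let $u$ solve \eqref{eq:weak}. For $v\in W(U)$ and $w\in L^2(I;H^1(U))$,
define the \emph{residual} $R$ by
\[
\langle R,\psi\rangle:=\langle\partial_tv,\psi\rangle+\int_Ua\nabla w\cdot\nabla\psi
-\int_Uf\psi-\int h(v)\psi\dd\sigma .
\]
Then
\[
\|u-v\|_{I\times U}\le C\Big(\|R\|_{L^2(I;H^1(U)^*)}+\|w-\Phi(v)\|_{I\times U}
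+\|v(0)-u_0\|_U+\eps\|\nabla(u-v)\|_{I\times U}\Big).
\]
In particular, the solution is unique if $\eps=0$.
\end{lem}

\begin{proof}
Equip $H^1(U)$ with the equivalent scalar product
$[\varphi,\psi]:=\int_U(a\nabla\varphi\cdot\nabla\psi+\varphi\psi)$. Let
$z:=u-v$, and define $\psi(t)\in H^1(U)$ by
$[\varphi,\psi(t)]=\int_U\varphi z(t)$ for all $\varphi$. Then
$\psi\in H^1(I;H^1(U))$ and
\[
\langle\partial_tz,\psi\rangle=\frac12\frac{\mathrm d}{\mathrm dt}[\psi,\psi],\qquad
\int_Ua\nabla(\Phi(u)-w)\cdot\nabla\psi=\int_U(\Phi(u)-w)(z-\psi).
\]
Subtracting the definition of $R$ from \eqref{eq:weak}, we obtain
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}[\psi,\psi]+\int_U(\Phi(u)-\Phi(v))z
={}&\int_U(\Phi(u)-\Phi(v))\psi+\int_U(w-\Phi(v))(z-\psi)\\
&+\int(h(u)-h(v))\psi\dd\sigma-\langle R,\psi\rangle .
\end{align*}
The integral on the left is at least $(\inf A)\|z\|_U^2$. Since $\Phi$ and
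$h$ are Lipschitz, \eqref{eq:M} and Young's inequality bound the right side
by
\[
\tfrac12(\inf A)\|z\|_U^2+C\Big([\psi,\psi]+\|w-\Phi(v)\|_U^2
+\eps^2\|\nabla z\|_U^2+\|R\|_{H^1(U)^*}^2\Big).
\]
As $[\psi(0),\psi(0)]\le\|z(0)\|_U^2$, Gronwall's lemma gives the estimate.
For uniqueness, let $v$ be a second solution and $w=\Phi(v)$.
\end{proof}

\section{Proof of Lemma \ref{lem:fixed}}\label{sec:eps}

Fix $n$ and write $Q^\eps:=Q_n^\eps$, $\sigma^\eps:=\sigma_n^\eps$, and
$g^\eps(x):=g(\tau_{x/\eps}\x)$ for functions $g$ on $\Omega$. Constants may
now depend on $n$, but not on $\eps$. Filled clusters have diameter at most
$2nr$, so $Q^\eps$ agrees with $\eps D_n$ on any compact subset of $Q$ once
$\eps$ is small.

We use the ergodic theorem in the following form
\cite[Section 12.2]{DVJ08}. If a random measure on $\R^d$ satisfies
$\mu_{\tau_x\x}=\mu_\x(\cdot+x)$ and $\bar\mu:=\E\mu([0,1)^d)<\infty$, then
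almost surely $\eps^d\mu(\cdot/\eps)\to\bar\mu\dd x$ vaguely. In particular,
$g^\eps\dd x\to(\E g)\dd x$ for $g\in L^1(\Omega)$. We fix a realization for
which this holds for $\Hd|_{\partial D_n}$ and for the countably many
functions
\[
\one_{\bG_n},\qquad p_i,\qquad|p_i|^2,\qquad\phi_{i,j}^2,\qquad
|\one_{\bG_n}(e_i+\nabla\phi_{i,j})-p_i|^2
\]
from Lemma \ref{lem:flux}. We may also assume $\nabla\cdot p_i^\eps=0$ and
$\eps\nabla\phi_{i,j}^\eps=(\nabla\phi_{i,j})^\eps\in L^2_{\mathrm{loc}}$.

Below, $\psi$ ranges over the unit ball of $H^1(Q^\eps)$, the function
$\hat\psi$ is given by Corollary \ref{cor:flat}, and $o(1)$ tends to zero as
$\eps\to0$, \emph{uniformly in $\psi$}.

\subsection{Averages and correctors}

\begin{lem}[Averaging]\label{lem:average}
For fixed $k$,
\begin{align}
\int_{Q^\eps}k\psi&=\theta_n\int_Qk\hat\psi+o(1)&&\text{if }k\in L^2(Q),\label{eq:av1}\\
\int k\psi\dd\sigma^\eps&=\lambda_n\int_Qk\hat\psi+o(1)&&\text{if }k\in H^1(Q),\label{eq:av2}\\
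\int_{Q^\eps}k\psi\,p_i^\eps&=\A_ne_i\int_Qk\hat\psi+o(1)&&\text{if }k\in C_c^\infty(Q).\label{eq:av3}
\end{align}
\end{lem}

\begin{proof}
We may assume $k\in C_c^\infty(Q)$. Indeed, by \eqref{eq:flat} and
\eqref{eq:trace}, replacing $k$ by $\tilde k\in C_c^\infty(Q)$ changes
\eqref{eq:av1} and \eqref{eq:av2} by at most $C\|k-\tilde k\|_Q+o(1)$.

Write any of the three claims as
$\int k\psi\dd\mu^\eps=\bar\mu\int_Qk\hat\psi+o(1)$. Then
$\mu^\eps\to\bar\mu\dd x$ vaguely in $Q$, with locally bounded total
variation. For $v\in H^1(Q^\eps)$ vanishing outside a fixed compact subset
of $Q$ and small $\eps$, the Cauchy--Schwarz inequality and \eqref{eq:trace}
give $|\int v\dd\mu^\eps|\le C(\|v\|_{Q^\eps}+\eps\|\nabla v\|_{Q^\eps})$.
Let $\varphi$ be the mollification of $k\hat\psi$ at a small scale $\eta$,
so that $\|\varphi-k\hat\psi\|_Q\le C\eta$ and $\|\nabla\varphi\|_Q\le C$.
Taking $v=k\psi-\varphi$ and using \eqref{eq:flat}, we find
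\[
\Big|\int k\psi\dd\mu^\eps-\bar\mu\int_Qk\hat\psi\Big|
\le C(\eta+\eps)+\Big|\int\varphi\dd\mu^\eps-\bar\mu\int_Q\varphi\Big| .
\]
For fixed $\eta$, the functions $\varphi$ are bounded in $C^1$ and supported
in one compact subset of $Q$. By Arzel\`a--Ascoli the last term is $o(1)$.
Let $\eta\to0$.
\end{proof}

\begin{lem}[Corrector]\label{lem:corrector}
For $k\in H^1(Q)$, define $\Pi^\eps k\in H^1(Q^\eps)$ by
\begin{equation}\label{eq:Pi}
\int_{Q^\eps}\nabla\Pi^\eps k\cdot\nabla\psi+\int_{Q^\eps}(\Pi^\eps k-k)\psi
=\int_Q\A_n\nabla k\cdot\nabla\hat\psi\qquad\text{for all }\psi .
\end{equation}
The linear operators $\Pi^\eps$ are uniformly bounded, and
$\|\Pi^\eps k-k\|_{Q^\eps}\to0$.
\end{lem}

\begin{proof}
Existence and boundedness follow from the Riesz theorem and \eqref{eq:flat}.
Given $\eta>0$, choose $\xi\in C_c^\infty(Q)^d$ with
$\|\nabla k-\xi\|_Q\le\eta$, and put
$k_\eps:=k+\eps\sum_i\xi_i\phi_{i,j}^\eps$. Then $\|k_\eps-k\|_Q\to0$ and
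\[
\nabla k_\eps-\sum_i\xi_ip_i^\eps=(\nabla k-\xi)
+\sum_i\xi_i(e_i+\nabla\phi_{i,j}-p_i)^\eps+\eps\sum_i\phi_{i,j}^\eps\nabla\xi_i .
\]
For $j$ large and fixed, the right side has norm at most $2\eta+o(1)$ in
$L^2(Q^\eps)$ by the ergodic theorem. The holes are Lipschitz, so
$\xi_i\psi$ extends to a compactly supported function in $H^1(Q)$. The field
$p_i^\eps$ is divergence-free and vanishes in the holes. With
\eqref{eq:av3} we get
\begin{align*}
\sum_i\int_{Q^\eps}\xi_ip_i^\eps\cdot\nabla\psi
=-\sum_i\int_{Q^\eps}\psi\,p_i^\eps\cdot\nabla\xi_i
&=-\sum_i\int_Q\hat\psi\,\A_ne_i\cdot\nabla\xi_i+o(1)\\
&=\int_Q\A_n\xi\cdot\nabla\hat\psi+o(1).
\end{align*}
Thus $k_\eps$ satisfies \eqref{eq:Pi} up to an error of at most
$C\eta+o(1)$. This means
$\|k_\eps-\Pi^\eps k\|_{H^1(Q^\eps)}\le C\eta+o(1)$. Let $\eta\to0$.
\end{proof}

\subsection{The residual of the homogenized solution}

By Lemma \ref{lem:coeff}, $\A_n>0$, $\theta_n>0$ and $\lambda_n<\infty$. By
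\eqref{eq:trace}, the perforated problems satisfy \eqref{eq:M} with $M$
independent of $\eps$. So Section \ref{sec:stability} gives existence and
uniqueness of $u_n$, and existence and a uniform bound for $u_n^\eps$.

Let $v\in C^1(I;H^1(Q))$. We apply Lemma \ref{lem:stability} on $Q^\eps$ to
$u_n^\eps$, $v$ and $w:=\Pi^\eps\Phi(u_n)$. For almost every $t$, Lemma
\ref{lem:corrector}, \eqref{eq:av1}, \eqref{eq:av2} and the equation for
$u_n$ yield
\begin{align*}
\langle R,\psi\rangle
&=\theta_n\int_Q(\partial_tv-f)\hat\psi+\int_Q\A_n\nabla\Phi(u_n)\cdot\nabla\hat\psi
-\lambda_n\int_Qh(v)\hat\psi+o(1)\\
&=\theta_n\langle\partial_t(v-u_n),\hat\psi\rangle
-\lambda_n\int_Q(h(v)-h(u_n))\hat\psi+o(1),
\end{align*}
as well as $\|w-\Phi(v)\|_{Q^\eps}\le C\|u_n-v\|_Q+o(1)$. Uniformly in
$\eps$, both $\|R(t)\|_{H^1(Q^\eps)^*}$ and $\|w(t)-\Phi(v(t))\|_{Q^\eps}$
are bounded by a multiple of $1+\|f(t)\|_Q+\|u_n(t)\|_{H^1(Q)}$, which lies
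in $L^2(I)$. Also $\eps\|\nabla(u_n^\eps-v)\|_{I\times Q^\eps}\to0$ by the a
priori bound. Lemma \ref{lem:stability} and dominated convergence therefore
give
\[
\limsup_{\eps\to0}\|u_n^\eps-u_n\|_{I\times Q^\eps}\le C\|v-u_n\|_{W(Q)},
\]
with $C$ independent of $v$. Since such $v$ are dense in $W(Q)$,
\eqref{eq:fixed} follows.

In particular, every homogenized limit equals $u_n$. Conversely, for fixed
$\eps$ extend $u_n^\eps-u_n$ across the finitely many Lipschitz holes to an
element of $L^2(I;H^1(Q))$. Cut it off inside the holes, so close to their
boundary that its $L^2$ norm there is at most $\eps$. Adding $u_n$ gives
extensions of $u_n^\eps$ that converge to $u_n$ in $L^2(I\times Q)$.\qed

\section{Proof of main theorem (Theorem \ref{thm:main})}\label{sec:main}

Since $0<\A\le\theta\,\Id$, we have $\theta>0$, and $\lambda<\infty$ by
Lemma \ref{lem:coeff}. If $\X$ is not empty, then almost surely both $D$ and
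its complement have interior points. Hence $\Hd(\partial D)>0$ and
$\lambda>0$.

By Lemma \ref{lem:coeff}, $a_n:=\A_n/\theta_n\to a:=\A/\theta$ and
$b_n:=\lambda_n/\theta_n\to b:=\lambda/\theta$, and all these coefficients
satisfy \eqref{eq:M} with one $M$ and $\eps=0$. By Section
\ref{sec:stability}, the solution $u$ exists and is unique, and $(u_n)$ is
bounded in $W(Q)$. Apply Lemma \ref{lem:stability} to $u$, $v=u_n$ and
$w=\Phi(u_n)$. The residual is
\[
\langle R,\psi\rangle=\int_Q(a-a_n)\nabla\Phi(u_n)\cdot\nabla\psi-(b-b_n)\int_Qh(u_n)\psi ,
\]
and the other three error terms vanish. Hence
$\|u-u_n\|_{I\times Q}\le C(|a-a_n|+|b-b_n|)$, which gives \eqref{eq:rate}.
A bounded sequence in $W(Q)$ that converges in $L^2(I\times Q)$ converges
weakly in $W(Q)$ to the same limit. This is the claimed convergence of $u_n$
and $\partial_tu_n$.\qed

\end{document}
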